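\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Cyclic or quaternionic structure groups]
{A manifold whose tangent bundle has a finite cyclic or quaternionic
structure group bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Fang proved that an almost flat manifold is a boundary when the
Sylow 2-subgroup of its holonomy group is cyclic or generalized quaternion.
We obtain their theorem from one substitution in Wu's formula. The argument
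needs no nilpotent geometry and no fixed point theory, and it applies to every
closed manifold whose tangent bundle has such a finite structure group.
\end{abstract}

\maketitle

\section{Introduction}

Call a closed manifold \emph{almost flat} if it carries Riemannian metrics of
diameter one with sectional curvatures arbitrarily close to zero. By the
theorems of Gromov \cite{Gr} and Ruh \cite{Ruh}, such a manifold is
diffeomorphic to an \emph{infranilmanifold} $\Gamma\bs L$. Here $L$ is a
connected, simply connected nilpotent Lie group, the subgroup
$\Gamma\subset L\rtimes\Aut(L)$ acts freely and properly discontinuously on
$L$, and the image $G$ of $\Gamma$ in $\Aut(L)$ is finite. One calls $G$ the
\emph{holonomy group}.

All our manifolds are smooth and of positive dimension, and a closed manifold
\emph{bounds} if it is the boundary of a compact one. By Thom's theorem
\cite{Th}, this happens exactly when its Stiefel--Whitney numbers are zero.
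Farrell and Zdravkovska \cite{FZ} and Yau \cite{Ya} conjectured that all almost
flat manifolds bound.

The flat case is due to Hamrick and Royster \cite{HR}, and further cases were
settled in \cite{FZ} and by Upadhyay \cite{Up}. Davis and Fang \cite{DF} then
proved the following.

\begin{theorem}[Davis--Fang]\label{main}
An almost flat manifold bounds whenever its holonomy group has a cyclic or
generalized quaternion Sylow 2-subgroup.
\end{theorem}

Their proof uses the center of $L$ to produce an involution of an odd degree
cover. They determine its fixed set, lift the involution to the tangent bundle
so that it is trivial over that set, and construct a cobordism of vector
bundles ending at a projective bundle over the fixed set. Xiong gave another,
equivariant, proof, which we know only through the accounts in
\cite{HHZ,Six}. Han, Huang and Zhang \cite{HHZ} treated the oriented case
using spin$^c$ structures and the index theorem. Very recently Han, Huang, Liu,
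Qian, Tang and Wan \cite{Six} proved the whole conjecture. They extend the
Davis--Fang cobordism to a fixed point formula for coverings, and combine it
with an induction that uses the lower central series of $L$.

We show that Theorem \ref{main} requires none of these constructions, because
it is a special case of a fact about tangent bundles.

\begin{theorem}\label{general}
Let $M$ be a closed $n$-manifold. Suppose that the structure group of $TM$
reduces to a finite subgroup of $\GL_n(\R)$ with a cyclic or generalized
quaternion Sylow 2-subgroup. Then $M$ bounds.
\end{theorem}

Theorem \ref{general} appears to be new. Its proof is the short calculation in
Lemma \ref{key}. Apart from Thom's theorem, it quotes two textbook results:
Wu's formula, and the mod 2 cohomology rings of the cyclic and quaternion
groups.

Two routine steps are shared with \cite{DF} and are proved again here: the
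description of the tangent bundle of $\Gamma\bs L$, and the passage to a Sylow
subgroup. As in \cite{Six}, we aim to show that the fundamental class maps to
zero in the mod 2 homology of the classifying space. Our calculation is a
variant of the familiar identity $\Sq(t^{-1})=t^{-1}+1+t+\cdots$ for stunted
projective spaces. The related question of how a splitting of the tangent
bundle restricts the cobordism class was studied by Stong \cite{St} and
Iberkleid \cite{Ib}.

\section{Manifolds with cyclic or quaternionic structure group bound}

Cohomology has coefficients in $\F$. We allow inhomogeneous classes in
$\prod_i H^i$, so a class with constant term $1$ is invertible. If $M$ is a
closed $n$-manifold, $a[M]$ denotes the value of the degree $n$ part of $a$ on
the fundamental class.

The total Steenrod square $\Sq$ is a natural ring homomorphism, and
$\Sq x=x+x^2$ when $x$ has degree one. The Wu class $v$ of $M$ is defined by
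$(\Sq z)[M]=(vz)[M]$ for all $z\in H^*(M)$. Wu's formula
\cite[Theorem 11.14]{MS} states that $\Sq v$ is the total Stiefel--Whitney
class $w(M)$. Setting $z=a/v$ gives a well-known form of it:
\begin{equation}\label{wu}
\frac{\Sq a}{w(M)}\,[M]=a[M]\qquad\text{for all } a\in H^*(M).
\end{equation}

The whole idea can be seen when the structure group has order two. Then $TM$
is the sum of a trivial bundle and $q$ copies of a line bundle, where
$0<q\le n$. So $w(M)=(1+t)^q$ for some $t\in H^1(M)$, and every
Stiefel--Whitney number is a multiple of $t^n[M]$. Substituting $a=t^{q-1}$ in
\eqref{wu}, we get
\[
0=t^{q-1}[M]=\frac{(t+t^2)^{q-1}}{(1+t)^q}\,[M]
 =(t^{q-1}+t^q+t^{q+1}+\cdots)[M]=t^n[M].
\]
Hence $M$ bounds. In general we make the same calculation after restricting to
the subgroup of order two.

A reduction of $TM$ to a finite subgroup $G\subset\GL_n(\R)$ amounts to an
isomorphism
\begin{equation}\label{flat}
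TM\cong X\times_G V,
\end{equation}
where $X\to M$ is a principal $G$-cover and $V$ is a \emph{faithful}
$n$-dimensional real representation of $G$. Let $h\colon M\to BG$ classify the
cover, and let $w(V)$ be the total Stiefel--Whitney class of
$EG\times_GV\to BG$. Then $w(M)=h^*w(V)$.

\begin{lemma}\label{tangent}
An infranilmanifold $M=\Gamma\bs L$ satisfies \eqref{flat}, with $G$ its
holonomy group.
\end{lemma}

\begin{proof}
Let $g\in G$ act on $V=T_eL$ by $dg_e$. This action is faithful, since an
automorphism of a connected Lie group is determined by its differential.
Identify $TL$ with $L\times V$ using left invariant vector fields. Left
translations preserve these fields, and an automorphism $g$ transforms them by
$dg_e$. So $\Gamma$ acts on the factor $V$ through $G$, and
$TM\cong L\times_\Gamma V=X\times_GV$ with $X=(\Gamma\cap L)\bs L$.
\end{proof}

We recall the cohomology rings of the cyclic and generalized quaternion
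2-groups; see \cite{AM}, in particular \S IV.2 for the quaternion groups. The
generators $x$ and $y$, where present, have degree one, and $u$ has degree $d$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c}
G & H^*(BG) & d\\ \hline
\Z/2 & \F[u] & 1\\
\Z/2^s,\ s\ge2 & \F[x,u]/(x^2) & 2\\
Q_8 & \F[x,y,u]/(x^2+xy+y^2,\ x^2y+xy^2) & 4\\
Q_{2^s},\ s\ge4 & \F[x,y,u]/(xy,\ x^3+y^3) & 4
\end{array}
\]
The group $G$ consists of unit real numbers, complex numbers or quaternions
according as $d=1$, $2$ or $4$. It contains $C=\{\pm1\}$. We write
$H^*(BC)=\F[t]$, and $a|_C$ for the restriction of a class $a$ to $BC$.

\begin{lemma}\label{ring}
Let $G$ be a group in the table.
\begin{enumerate}
\item For $m\ge0$ and $0\le r<d$, the space $H^{dm+r}(BG)$ is spanned by the
classes $x_1\cdots x_r\,u^m$, where each $x_i$ is $x$ or $y$. In particular
$u^m$ spans $H^{dm}(BG)$.
\item We have $x|_C=y|_C=0$ and $u|_C=t^d$.
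\end{enumerate}
\end{lemma}

\begin{proof}
(i) The relations kill every monomial of degree $d$ in $x$ and $y$. Indeed,
they give $x^3=y^3=x^2y^2=0$ in the third row and $xy=x^4=y^4=0$ in the fourth.

(ii) The classes $x$ and $y$ are nilpotent, so they map to zero in $\F[t]$.
Left multiplication is a representation of $G$ on $\R^d$ whose class $w_d$
restricts to $t^d$. By (i), this class is $u$.
\end{proof}

\begin{lemma}\label{key}
Let $M$ be a closed $n$-manifold satisfying \eqref{flat}, with $G$ a group in
the table. Then $(h^*z)[M]=0$ for every $z\in H^n(BG)$.
\end{lemma}

\begin{proof}
Write $n=dm+r$ with $0\le r<d$. By Lemma \ref{ring}(i) we may assume that
$z=bu^m$, where $b=x_1\cdots x_r$ and each $x_i$ is $x$ or $y$.

Let $q$ be the dimension of the $(-1)$-eigenspace of the generator of $C$ on
$V$, so that $w(V)|_C=(1+t)^q$. Since $V$ is faithful, $0<q\le n$. By Lemma
\ref{ring}(ii), $(1+t)^q$ is a polynomial in $t^d$. Hence $q=dk$ with
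$1\le k\le m$.

Put $a=bu^{k-1}$, a class of degree less than $n$. Then
\[
\frac{\Sq a}{w(V)}=bc,\qquad\text{where}\qquad
c=\frac{(1+x_1)\cdots(1+x_r)\,(\Sq u)^{k-1}}{w(V)}.
\]
By Lemma \ref{ring}(ii), and because $(1+t)^d=1+t^d$,
\[
c|_C=\frac{(t+t^2)^{d(k-1)}}{(1+t)^{dk}}
    =\frac{t^{d(k-1)}}{1+t^d}
    =\sum_{j\ge k-1}t^{dj}.
\]
So the degree $dm$ part of $c$ is nonzero, and by Lemma \ref{ring}(i) it is
$u^m$. The degree $n$ part of $bc$ is therefore $z$. Now \eqref{wu} gives
\[
(h^*z)[M]=\frac{\Sq h^*a}{w(M)}\,[M]=(h^*a)[M]=0. \qedhere
\]
\end{proof}

\begin{remark}
The inequality $q\le n$ is where we use that \eqref{flat} describes $TM$
itself. A stable isomorphism would not suffice: $T\R P^2$ is stably the sum of
three copies of a line bundle, and $\R P^2$ does not bound.
\end{remark}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
Let $M$ satisfy \eqref{flat}, and let $P$ be a Sylow 2-subgroup of $G$. The
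covering $P\bs X\to M$ has odd degree, so it preserves the mod 2 fundamental
class. It pulls $TM$ back to $T(P\bs X)\cong X\times_PV$. Thus $P\bs X$ has the
same Stiefel--Whitney numbers as $M$, and we may assume that $G=P$.

If $G$ is trivial, then $w(M)=1$. Otherwise $G$ is in the table, and since
$w(M)=h^*w(V)$, Lemma \ref{key} applies to each monomial of degree $n$ in the
Stiefel--Whitney classes. In both cases all Stiefel--Whitney numbers are zero,
and Thom's theorem gives Theorem \ref{general}. Theorem \ref{main} follows by
the Gromov--Ruh theorem and Lemma \ref{tangent}.
\end{proof}

Lemma \ref{key} is false for the Klein 4-group. On the Klein bottle
$K=\R P^2\#\R P^2$, let $\lambda_1$ and $\lambda_2$ be the line bundles coming
from the two summands. The plane bundles $TK$ and $\lambda_1\oplus\lambda_2$
have the same $w_1$. Both become trivial on a finite cover, so their twisted
Euler classes in $H^2(K;\Z^{w_1})\cong\Z$ vanish. Each therefore splits off a
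trivial line, and so they are isomorphic. Yet $w_1(\lambda_1)^2[K]=1$. Thus the
corresponding vanishing theorem for arbitrary holonomy groups
\cite[Theorem 1.2]{Six} needs more information than \eqref{flat}.

\begin{thebibliography}{99}

\bibitem{AM} A. Adem and R. J. Milgram, \emph{Cohomology of finite groups},
2nd ed., Grundlehren Math. Wiss. 309, Springer, 2004.

\bibitem{DF} J. F. Davis and F. Fang, \emph{An almost flat manifold with a
cyclic or quaternionic holonomy group bounds}, J. Differential Geom.
\textbf{103} (2016), 289--296; arXiv:1501.00300.

\bibitem{FZ} F. T. Farrell and S. Zdravkovska, \emph{Do almost flat manifolds
bound?}, Michigan Math. J. \textbf{30} (1983), 199--208.

\bibitem{Gr} M. Gromov, \emph{Almost flat manifolds}, J. Differential Geom.
\textbf{13} (1978), 231--241.

\bibitem{HR} G. C. Hamrick and D. C. Royster, \emph{Flat Riemannian manifolds
are boundaries}, Invent. Math. \textbf{66} (1982), 405--413.

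\bibitem{Six} F. Han, R. Huang, K. Liu, C. Qian, Z. Tang and X. Wan,
\emph{Almost flat manifolds bound}, arXiv:2612.27066.

\bibitem{HHZ} F. Han, R. Huang and W. Zhang, \emph{On the boundedness of almost
flat spin$^c$ manifolds}, arXiv:2512.19335.

\bibitem{Ib} W. Iberkleid, \emph{Splitting the tangent bundle}, Trans. Amer.
Math. Soc. \textbf{191} (1974), 53--59.

\bibitem{MS} J. W. Milnor and J. D. Stasheff, \emph{Characteristic classes},
Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem{Ruh} E. A. Ruh, \emph{Almost flat manifolds}, J. Differential Geom.
\textbf{17} (1982), 1--14.

\bibitem{St} R. E. Stong, \emph{Subbundles of the tangent bundle}, Trans. Amer.
Math. Soc. \textbf{200} (1974), 185--197.

\bibitem{Th} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es
diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem{Up} S. Upadhyay, \emph{A bounding question for almost flat manifolds},
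Trans. Amer. Math. Soc. \textbf{353} (2001), 963--972.

\bibitem{Ya} S.-T. Yau, \emph{Open problems in geometry}, Proc. Sympos. Pure
Math. \textbf{54}, Part 1, Amer. Math. Soc., 1993, 1--28.

\end{thebibliography}

\end{document}
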